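\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{part}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainlemma}{Main Lemma for $\mathcal{A}$}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vG}{\vec{\Gamma}}
\newcommand{\dm}{\delta_{\max}}
\newcommand{\Cloc}{C^m_{\mathrm{loc}}}

\begin{document}

\title{A Short Proof of the Finiteness Principles\\ for Smooth Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper gives a short proof of the finiteness principle for smooth selection
due to C.~Fefferman, A.~Israel and G.~K.~Luli \cite{FIL}, and of the general
theorems on shape fields from which they derived it. Beyond calculus, we use
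only Helly's theorem, the separation of a point from a convex set, and Ascoli's
theorem.

Throughout, $m$, $n$, $D$ are positive integers, and $\|\cdot\|$ is the maximum
norm on $\R^D$. (Using the Euclidean norm would only change constants.) The norm
of $F$ in $C^m(\R^n,\R^D)$ is the supremum of $\|\partial^\beta F(x)\|$ over
$x\in\R^n$ and $|\beta|\le m$. Its norm in $C^{m-1,1}(\R^n,\R^D)$ is the largest
of the sup norms and Lipschitz constants of the $\partial^\beta F$ with
$|\beta|\le m-1$. We write $\#(S)$ for the cardinality of $S$.

Our goal is the following result, which is Theorem 3 of \cite{FIL}.

\begin{theorem}\label{thm-selection}
There are constants $k^\#$ and $C^\#$, depending only on $m$, $n$, $D$, with the
following property. Let $E\subset\R^n$, and let a convex set $K(x)\subset\R^D$ be
given for each $x\in E$. Assume one of the following.
\begin{description}
\item[(A)] $E$ is finite, and $\mathbb{X}=C^m(\R^n,\R^D)$.
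\item[(B)] $E$ is arbitrary, each $K(x)$ is closed, and
$\mathbb{X}=C^{m-1,1}(\R^n,\R^D)$.
\end{description}
Suppose that every $S\subset E$ with $\#(S)\le k^\#$ admits an
$F^S\in\mathbb{X}$ of norm at most $1$ with $F^S(x)\in K(x)$ on $S$. Then some
$F\in\mathbb{X}$ of norm at most $C^\#$ satisfies $F(x)\in K(x)$ on all of $E$.
\end{theorem}

When $D=1$ and each $K(x)$ is a point, this is the finiteness principle for
Whitney's extension problem \cite{W}. It was conjectured by Y.~Brudnyi and
P.~Shvartsman \cite{BS}, and proven by Shvartsman \cite{S} for $m=2$ and by
Fefferman \cite{F1} for all $m$; see also \cite{F2} and the book \cite{FI}. For
that case, J.~Carruth, A.~Frei-Pearson, Israel and B.~Klartag \cite{CFIK} found a
coordinate-free proof using compactness and semialgebraic geometry, and the
constants were improved in \cite{CFI}.

For general $m$ and general convex sets, we know of no earlier proof that avoids
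the argument of \cite{FIL}. Fefferman and Shvartsman \cite{FS} adapted that
argument to Lipschitz selection on metric spaces. F.~Jiang, Luli and K.~O'Neill
\cite{JLO} took the results of \cite{FIL} as input and lowered $k^\#$ to $2^N$,
where $N=D\binom{n+m-1}{n}$. We make no attempt to obtain good constants.

As in \cite{FIL}, Theorem \ref{thm-selection} comes from results on functions
whose Taylor polynomials lie in given convex sets $\Gamma(x,M)$. These are
Theorems \ref{thm-refinement} and \ref{thm-shape} below, and they contain
Theorems 5 and 6 and Corollary 4 of \cite{FIL}.

We keep the framework of \cite{F1,FIL}. In particular, we argue by induction on a
label $\A$, which lists the derivatives that we are free to prescribe at a given
point and scale. In \cite{FIL}, the induction step rests on a Calder\'on--Zygmund
decomposition, which stops at a cube once a smaller label is available at all
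nearby points of $E$. That approach calls for two kinds of bases, the Rescaling
Lemma of \cite{F1}, a Relabeling Lemma, the transport of two bases at once, and
three lemmas relating the cubes to certain auxiliary polynomials. We replace this
machinery by three observations.

\begin{itemize}
\item If a label is not monotonic, then multiplication by a single coordinate
function, followed by Gaussian elimination, yields a smaller label (Lemma
\ref{lem-monotonic}). No rescaling of the axes is needed.

\item The stopping scale can be defined one point at a time, by two inequalities
that persist as the scale grows. Above that scale the auxiliary polynomials are
consistent, and below it a smaller label is available (Lemmas \ref{lem-rigid} and
\ref{lem-nonrigid}). Each fact is a short computation in one convex set.

\item These two facts are exactly the hypotheses of a variant of Whitney's
extension theorem (Lemma \ref{lem-patching}), in which labels play no part. A
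second use of that lemma lets us prescribe the jet of $F$ at one point, which
required a separate clustering argument in \cite{FIL}.
\end{itemize}

The remaining ingredients are borrowed, although we prove everything we use.
Labels, their order, monotonicity, and the argument by Helly's theorem in Section
\ref{sec-fp1} originate in \cite{F1}. Shape fields, their refinements and their
bases are from \cite{FIL}; the vector-valued form of the first notion is in
\cite{JLO}. Our Lemmas \ref{lem-mult} and \ref{lem-transport} are pared-down
versions of Lemmas 3, 5 and 9 of \cite{FIL}. The averaging in the proof of Lemma
\ref{lem-transport} and the passage to a midpoint in the proof of Lemma
\ref{lem-nonrigid} also come from that paper. Our stopping condition is a form of
transversality to a translation-invariant subspace, a viewpoint stressed in
\cite{CFIK}. Patching at a variable lengthscale goes back to \cite{W}, and is
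isolated as a lemma, for $m=1$, in \cite{FS}.

\part{Shape Fields and Bases}

\section{Notation and Preliminaries}

We write $B(x,r)$ for an open Euclidean ball, $\delta_Q$ for the sidelength of a
cube $Q$, and $AU$ for the dilate of a ball or cube $U$ about its center by the
factor $A$. The letters $c$, $C$ stand for positive constants that may change
from line to line. They depend only on $m$, $n$, $D$ and the constant $C_w$ of
Section \ref{sec-shape}, unless we say otherwise.

Let $\Cloc$ be the space of all $F:\R^n\to\R^D$ with continuous, possibly
unbounded, derivatives through order $m$. Let $\cP$ be the space of $\R^D$-valued
polynomials on $\R^n$ of degree at most $m-1$, so that $\dim\cP=N$. The Taylor
polynomial of degree $m-1$ of $F$ at $x$ is $J_xF$. For $F\in\Cloc$ and
$\delta>0$, set
\[
|F|_{x,\delta}=\max_{|\beta|\le m}\delta^{|\beta|-m}\|\partial^\beta F(x)\|,
\qquad
\B(x,\delta)=\{P\in\cP:|P|_{x,\delta}\le1\},
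\]
and put $\B(x,0)=\{0\}$. For $0<\delta\le\delta'$ we have
\begin{equation}\label{scale}
|F|_{x,\delta'}\le|F|_{x,\delta}\le(\delta'/\delta)^m|F|_{x,\delta'},
\qquad
\B(x,\delta)\subset(\delta/\delta')\,\B(x,\delta').
\end{equation}
Expanding a polynomial about $x$, we find that
\begin{equation}\label{move}
|P|_{y,\delta}\le C|P|_{x,\delta}\quad\text{for }P\in\cP,\ |x-y|\le\delta.
\end{equation}

Let $\M$ be the set of the $N$ pairs $a=(\alpha,i)$, where $\alpha$ is a
multiindex with $|\alpha|\le m-1$ and $1\le i\le D$. We write $|a|=|\alpha|$ and
$a+e_j=(\alpha+e_j,i)$, where $e_j$ is the $j$-th unit multiindex. For
$P=(P_1,\dots,P_D)\in\cP$, the numbers
\[
[P]_a^{x,\delta}=\delta^{|\alpha|-m}\partial^\alpha P_i(x)
\qquad(a=(\alpha,i)\in\M)
\]
are linear coordinates, and their largest absolute value is $|P|_{x,\delta}$.
When $x$ and $\delta$ are understood, we write $[P]_a$ and $|P|$.

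We order $\M$ lexicographically by the strings
$(|\alpha|,\alpha_1,\dots,\alpha_n,i)$. Thus $|a|<|b|$ implies $a<b$, and
\begin{equation}\label{shift}
a<b\iff a+e_j<b+e_j\qquad\text{whenever }a+e_j,\ b+e_j\in\M.
\end{equation}

A \underline{label} is a subset of $\M$. For distinct labels, $\A'<\A$ means that
the least element of their symmetric difference lies in $\A'$. This is again a
lexicographic order, hence a total order. Writing $\A_{<b}=\{a\in\A:a<b\}$, we
have
\begin{equation}\label{smaller}
\A_{<b}\cup\{b\}<\A\qquad\text{for }b\in\M\setminus\A.
\end{equation}

A label $\A$ is \underline{monotonic} if $a\in\A$ and $a+e_j\in\M$ imply
$a+e_j\in\A$. In that case the subspace
\[
V_\A=\{P\in\cP:[P]_a^{x,\delta}=0\text{ for all }a\in\A\}
\]
is independent of $x$ and $\delta$. Indeed, by Taylor's formula it consists of
the $P$ with $\partial^\alpha P_i\equiv0$ for all $(\alpha,i)\in\A$.

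We need the following facts about convex subsets of $\cP$, closed or not; see
\cite{R}.

\medskip
\noindent\textbf{Helly's Theorem.} \emph{A finite family of convex sets has a
common point, provided any $N+1$ or fewer of them have one.}

\medskip
\noindent\textbf{Separation Theorem.} \emph{If $G$ is convex and $P\notin G$,
then some nonzero linear functional $\varphi$ satisfies $\varphi\le\varphi(P)$ on
$G$.}

\medskip
Note also that a convex set containing $P$ and $P\pm u_1,\dots,P\pm u_k$ contains
$P+\sum s_iu_i$ whenever $\sum|s_i|\le1$.

\section{Shape Fields}\label{sec-shape}

Let $E\subset\R^n$ be finite. A \underline{shape field} $\vG$ is a family of
convex, possibly empty, sets $\Gamma(x,M)\subset\cP$ ($x\in E$, $M>0$) that
increase with $M$. It is \underline{$(C_w,\dm)$-convex} if
\[
J_x(\theta_1^2P_1+\theta_2^2P_2)\in\Gamma(x,C_wM)
\]
whenever $x\in E$, $M>0$, $0<\delta\le\dm$, and
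\begin{itemize}
\item $P_1,P_2\in\Gamma(x,M)$ satisfy $|P_1-P_2|_{x,\delta}\le M$;
\item $\theta_1,\theta_2$ are real-valued and smooth near $x$, with
$J_x(\theta_1^2+\theta_2^2)=1$ and
$|\partial^\beta\theta_i(x)|\le\delta^{-|\beta|}$ for $|\beta|\le m-1$, $i=1,2$.
\end{itemize}
Only the jets of the $\theta_i$ matter here, so for $D=1$ this is the definition
in \cite{FIL}.

Until the end of Section \ref{sec-fp1}, $\vG_0$ is a $(C_w,\dm)$-convex shape
field. Its \underline{refinements} are the shape fields $\vG_1,\vG_2,\dots$ given
by
\[
\Gamma_{l+1}(x,M)=\bigcap_{y\in E}\big(\Gamma_l(y,M)+M\B(x,|x-y|)\big).
\]
In other words, $P\in\Gamma_{l+1}(x,M)$ if and only if for each $y\in E$ there is
a $P'\in\Gamma_l(y,M)$ with $P-P'\in M\B(x,|x-y|)$. We call $P'$ a
\underline{partner} of $P$ at $y$. The case $y=x$ shows that
$\Gamma_{l+1}(x,M)\subset\Gamma_l(x,M)$.

For the refinements we need only the following consequence of
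$(C_w,\dm)$-convexity.

\begin{lemma}\label{lem-mult}
For each $l\ge0$ there are constants $c_l\in(0,1)$ and $C_l$, depending only on
$l$, $C_w$, $m$, $n$, $D$, with the following property. Let $x\in E$,
$0<\delta\le\dm$, $P\pm u\in\Gamma_l(x,M)$ and $|u|_{x,\delta}\le M$. Let
$\lambda:\R^n\to\R$ be affine, with $|\lambda(x)|+\delta|\nabla\lambda|\le c_l$.
Then $P+J_x(\lambda u)\in\Gamma_l(x,C_lM)$.
\end{lemma}

\begin{proof}
For $l=0$ and $c_0$ small, apply $(C_w,\dm)$-convexity to the polynomials
$P\pm u$ and the functions $\sqrt{(1\pm\lambda)/2}$, with $2M$ in place of $M$.

To pass from $l$ to $l+1$, set $c_{l+1}=c_l/2$. Let $y\in E$ and $d=|x-y|$. We
must find an element of $\Gamma_l(y,CM)$ in $P+J_x(\lambda u)+CM\B(x,d)$, where
$C$ may depend on $l$.

If $d\ge\delta$, then $J_x(\lambda u)\in CM\B(x,\delta)\subset CM\B(x,d)$, so a
partner at $y$ of $P\in\Gamma_{l+1}(x,M)$ will do.

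If $d<\delta$, write partners of $P\pm u$ at $y$ in the form $P'\pm u'$. Then
$P-P'$ and $u-u'$ lie in $M\B(x,d)$. Hence $|u'|_{x,\delta}\le2M$, and
$|u'|_{y,\delta}\le CM$ by \eqref{move}. Since
$|\lambda(y)|+\delta|\nabla\lambda|\le c_l$, the induction hypothesis gives
$P'+J_y(\lambda u')\in\Gamma_l(y,CM)$. This polynomial differs from
$P+J_x(\lambda u)$ by
\[
(P-P')+J_x\big(\lambda(u-u')\big)+\big(J_x(\lambda u')-J_y(\lambda u')\big).
\]
Each of the three terms lies in $CM\B(x,d)$. For the second, use the product
rule. For the third, use Taylor's theorem: the derivatives of $\lambda u'$ of
order $m$ are constants of size at most $C|\nabla\lambda|\cdot M\delta\le CM$.
\end{proof}

\section{Polynomial Bases}

From here through Section \ref{sec-complete}, each statement involves a number
$M\ge1$, and \emph{the constants $c$, $C$ may depend also on $M$ and on the index
$l$ of the refinement in use}.

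Fix $l\ge0$, $x\in E$ and $0<\delta\le\dm$. For $P\in\cP$ and $M\ge1$, let
\[
\sigma(P,M)=\{u\in\cP:\ |u|_{x,\delta}\le M,\ \ P\pm u/M\in\Gamma_l(x,M)\}.
\]
By convexity, for any $A\ge1$,
\begin{equation}\label{sigma}
\text{if }u_1,\dots,u_k\in\sigma(P,M)\text{ and }\textstyle\sum|s_i|\le A,
\text{ then }\sum s_iu_i\in\sigma(P,AM).
\end{equation}
A family $(u_a)_{a\in\A}$ is an \underline{$(\A,M)$-basis} for $\vG_l$ at
$(x,\delta,P)$ if
\[
P\in\Gamma_l(x,M),\qquad u_a\in\sigma(P,M),\qquad
[u_a]_b^{x,\delta}=\delta_{ab}\qquad(a,b\in\A),
\]
where $\delta_{ab}$ is the Kronecker delta. It remains a basis if we increase $M$
or decrease $l$, and its subfamilies are bases for the corresponding subsets of
$\A$.

The next lemma is our only means of producing smaller labels.

\begin{lemma}[Exchange Lemma]\label{lem-exchange}
Let $b\in\M\setminus\A$, and suppose that $\vG_l$ has an $(\A_{<b},M)$-basis at
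$(x,\delta,P)$. Suppose that $v\in\sigma(P,M)$ satisfies $|[v]_b|\ge1/M$, and
$[v]_a=0$ for all $a\in\A_{<b}$. Then $\vG_l$ has an $(\A',C)$-basis at
$(x,\delta,P)$ for some $\A'<\A$.
\end{lemma}

\begin{proof}
Let $(u_a)$ be the given basis. Set $u_b'=v/[v]_b$, and $u_a'=u_a-[u_a]_bu_b'$
for $a\in\A_{<b}$. By \eqref{sigma}, these polynomials form an
$(\A_{<b}\cup\{b\},2M^3)$-basis. Now use \eqref{smaller}.
\end{proof}

The following result is a quantitative relative of the familiar fact that the
initial monomials of an ideal are closed under multiplication by monomials.

\begin{lemma}\label{lem-monotonic}
Suppose that $\vG_l$ has an $(\A,M)$-basis at $(x,\delta,P)$, and that $\A$ is
not monotonic. Then $\vG_l$ has an $(\A',C)$-basis at $(x,\delta,P)$ for some
$\A'<\A$.
\end{lemma}

\begin{proof}
Let $(u_{a'})_{a'\in\A}$ be the basis, and set $\tau=1/(2mNM)$. Choose $a\in\A$
and $j$ such that $a+e_j\in\M\setminus\A$.

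\underline{Case 1:} $|[u_a]_b|\ge\tau$ for some $b<a$. Then $b\notin\A$, and the
Exchange Lemma applies to $v=u_a$, with $1/\tau$ in place of $M$.

\underline{Case 2:} $|[u_a]_{a'}|<\tau$ for all $a'<a$. Set $b=a+e_j$ and
$w=J_x(\lambda u_a)$, where $\lambda(z)=(z_j-x_j)/\delta$. By the product rule,
\[
[w]_{a'+e_j}=(\alpha'_j+1)\,[u_a]_{a'}
\qquad\text{for }a'=(\alpha',i)\text{ with }a'+e_j\in\M,
\]
and the other coordinates of $w$ vanish. In view of \eqref{shift}, it follows
that
\[
|w|\le mM,\qquad[w]_b\ge1,\qquad|[w]_{a'}|\le m\tau\quad\text{for all }a'<b.
\]
Lemma \ref{lem-mult}, applied to $u_a/M$ and $\pm c_l\lambda$, gives
$P\pm c_lw/M\in\Gamma_l(x,C_lM)$. Thus $w\in\sigma(P,C)$, and by \eqref{sigma}
also
\[
v:=w-\sum_{a'\in\A_{<b}}[w]_{a'}u_{a'}\in\sigma(P,C).
\]
We have $[v]_{a'}=0$ for $a'\in\A_{<b}$, and
$[v]_b\ge1-N\cdot m\tau\cdot M=\frac12$. So the Exchange Lemma applies, with $C$
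in place of $M$.
\end{proof}

\section{The Transport Lemma}

A basis with a monotonic label can be moved to a nearby point without changing
the derivatives that the label prescribes.

\begin{lemma}[Transport Lemma]\label{lem-transport}
Let $\A$ be monotonic, let $l\ge1$, and suppose that $\vG_l$ has an
$(\A,M)$-basis at $(x_0,\delta_0,P_0)$. Let $y\in E$ with
$|y-x_0|\le\epsilon\delta_0$, where $\epsilon=1/(2NM^2)$. Then there is a
$P^y\in P_0+V_\A$ with $|P^y-P_0|_{x_0,\delta_0}\le2$, such that $\vG_{l-1}$ has
an $(\A,C)$-basis at $(y,\delta_0,P^y)$.
\end{lemma}

\begin{proof}
Let $(u_a)$ be the given basis. Write $V=V_\A$, $\B=\B(x_0,\delta_0)$,
$s=1/(NM)$, and
\[
G=\Gamma_{l-1}(y,M)\cap(P_0+2\B).
\]
For $h\in s\B$, the polynomial $P=P_0+\sum_{a\in\A}[h]_a^{x_0,\delta_0}u_a$ lies
in $\Gamma_l(x_0,M)$, in $P_0+\B$, and in $P_0+h+V$. By \eqref{scale}, a partner
of $P$ at $y$ lies in $P+M\epsilon\B=P+\frac s2\B$, and hence in $G$. Therefore
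\begin{equation}\label{cancel}
P_0+s\B\subset G+V+\tfrac s2\B.
\end{equation}

We cancel $\frac s2\B$ in the manner of R{\aa}dstr\"om \cite{Ra}. If
$P_0+h\notin G+V$, choose a linear functional $\varphi$ with $\max_\B\varphi=1$
and $\varphi\le\varphi(P_0+h)$ on $G+V$. Then \eqref{cancel} gives
$s\le\varphi(h)+\frac s2$, so $|h|_{x_0,\delta_0}\ge\frac s2$. By \eqref{move},
we may therefore fix a constant $c$ such that
\[
P_0+c\,\B(y,\delta_0)\subset G+V.
\]

For each $a\in\M$, define $h_a\in\cP$ by $[h_a]_b^{y,\delta_0}=\delta_{ab}$
($b\in\M$), and choose $P_a^\pm\in G\cap(P_0\pm ch_a+V)$. Set
\[
P^y=\frac1{2N}\sum_{a\in\M}(P_a^++P_a^-),
\qquad
u_a^y=\frac{P_a^+-P_a^-}{2c}.
\]
Then $P^y\in G\cap(P_0+V)$, $u_a^y\in h_a+V$, and $|u_a^y|_{y,\delta_0}\le C$.
Finally, $P^y\pm\frac cNu_a^y$ are convex combinations of the $P_b^\pm$, so they
lie in $G$. Thus $(u_a^y)_{a\in\A}$ is the required basis.
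\end{proof}

\part{The Main Lemma}

\section{Statement of the Main Lemma}

We call $F\in\Cloc$ an \underline{$M$-solution} at $(x,\delta,P)$ if
\begin{itemize}
\item $|F-P|_{z,\delta}\le M$ for all $z\in B(x,\delta/M)$, and
\item $J_zF\in\Gamma_0(z,M)$ for all $z\in E\cap B(x,\delta/M)$.
\end{itemize}
These conditions weaken as $M$ grows. For any label $\A$, set
\[
l(\A)=2\cdot\#\{\A'\subset\M:\ \A'\text{ is monotonic and }\A'\le\A\}.
\]
If $\A'<\A$, then $l(\A')\le l(\A)$; if in addition $\A$ is monotonic, then
$l(\A')\le l(\A)-2$.

\begin{mainlemma}
Let $x_0\in E$, $0<\delta_0\le\dm$, $P_0\in\cP$ and $M\ge1$. If $\vG_{l(\A)}$ has
an $(\A,M)$-basis at $(x_0,\delta_0,P_0)$, then there is a $C$-solution at
$(x_0,\delta_0,P_0)$, where $C$ depends only on $M$, $C_w$, $m$, $n$, $D$.
\end{mainlemma}

\section{The Patching Lemma}

Whitney's extension theorem asks for polynomials $P^y$ that are consistent at all
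scales. The next lemma asks for consistency only above a scale $t(y)$, and for
local solutions below that scale.

\begin{lemma}[Patching Lemma]\label{lem-patching}
Let $Y\subset E$ be nonempty and let $M\ge1$. For each $y\in Y$, let $P^y\in\cP$
and $t(y)\in(0,\dm]$. Assume the following.
\begin{itemize}
\item[\textup{(P1)}] $|P^y-P^z|_{y,\delta}\le M$ whenever $y,z\in Y$ and
$\delta\ge\max\{|y-z|,t(y)\}$.
\item[\textup{(P2)}] There is an $M$-solution at $(y,\delta,P^y)$ whenever
$y\in Y$ and $0<\delta<t(y)$.
\end{itemize}
Then there is an $F\in\Cloc$ such that, for each $y\in Y$, we have
$J_yF\in\Gamma_0(y,C)$ and
\[
|F-P^y|_{x,\delta}\le C\qquad\text{for }x\in\R^n,\ \delta\ge\max\{|x-y|,t(y)\}.
\]
\end{lemma}

\begin{proof}
For $x\in\R^n$, let
\[
r(x)=\min_{y\in Y}\max\{|x-y|,t(y)\},
\]
and fix a point $\bar x\in Y$ at which the minimum is attained. The function $r$
is positive and $1$-Lipschitz, and $r\le t$ on $Y$. Applying (P1) to the pair
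$\bar x,y$ at scale $3\delta$, and then \eqref{move} and \eqref{scale}, we obtain
\begin{equation}\label{reference}
|P^y-P^{\bar x}|_{x,\delta}\le C
\qquad\text{for }y\in Y,\ \delta\ge r(x),\ |x-y|\le2\delta.
\end{equation}
Say that $F\in\Cloc$ is \underline{$A$-good} at $z\in\R^n$ if
$|F-P^{\bar z}|_{z,r(z)}\le A$ and, in case $z\in Y$, also
$J_zF\in\Gamma_0(z,A)$. By \eqref{scale} and \eqref{reference}, it suffices to
find an $F$ that is $C$-good at every point.

\medskip
\underline{Step 1: Local functions.} Let $U_x=B\big(x,r(x)/(8M)\big)$, so that
\begin{equation}\label{slow}
\tfrac78r(x)\le r(z)\le\tfrac98r(x)\qquad\text{for }z\in U_x.
\end{equation}
We claim that some $F^x$ is $C$-good at every $z\in U_x$.

If $U_x\cap Y=\emptyset$, take $F^x=P^{\bar x}$. Since
$|z-\bar x|\le\frac98r(x)\le2r(z)$, the claim follows from \eqref{reference} at
the point $z$.

Otherwise, pick $y\in U_x\cap Y$, and use (P2) to obtain an $M$-solution $F^x$ at
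$(y,r(y)/2,P^y)$. By \eqref{slow}, each $z\in U_x$ satisfies $|z-y|<r(y)/(2M)$
and $r(y)/2\le r(z)$. Hence $|F^x-P^y|_{z,r(z)}\le M$, and
$J_zF^x\in\Gamma_0(z,M)$ if $z\in Y$. Again \eqref{reference} gives the claim.

\medskip
\underline{Step 2: A covering.} Choose a maximal family of points
$x_1,x_2,\dots$ for which the balls $\frac18U_{x_\nu}$ are pairwise disjoint. By
\eqref{slow}, if two balls $U_x$ meet, then the ratio of their radii is at most
$\frac97$. Each $\frac18U_x$ meets some $\frac18U_{x_\nu}$, so the balls
$\frac12U_{x_\nu}$ cover $\R^n$. A comparison of volumes shows that each $U_x$
meets at most $C$ of the $U_{x_\nu}$.

\medskip
\underline{Step 3: Patching, one ball at a time.} Choose real-valued
$\phi_\nu\in C_c^\infty(U_{x_\nu})$, equal to $\pi/2$ on $\frac12U_{x_\nu}$, with
$|\partial^\beta\phi_\nu|\le Cr(x_\nu)^{-|\beta|}$ for $|\beta|\le m$. Define
\[
F_0=0,\qquad F_\nu=(\cos^2\phi_\nu)\,F_{\nu-1}+(\sin^2\phi_\nu)\,F^{x_\nu}.
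\]
On each $U_x$ this sequence is eventually constant, so it has a limit
$F\in\Cloc$.

Suppose that $z\in U_{x_\nu}$, and that $F_{\nu-1}$ and $F^{x_\nu}$ are both
$A$-good at $z$. We check that $F_\nu$ is $CA$-good at $z$. The bound on
$|F_\nu-P^{\bar z}|_{z,r(z)}$ follows from the product rule and \eqref{slow}. If
$z\in Y$, let $\delta=cr(z)$ with $c\le1$ small. Then $\delta\le t(z)\le\dm$, and
the functions $\theta_1=\cos\phi_\nu$, $\theta_2=\sin\phi_\nu$ satisfy
$|\partial^\beta\theta_i(z)|\le\delta^{-|\beta|}$ for $|\beta|\le m-1$. Also
$|J_zF_{\nu-1}-J_zF^{x_\nu}|_{z,\delta}\le CA$ by \eqref{scale}. Hence
$J_zF_\nu\in\Gamma_0(z,CA)$, by $(C_w,\dm)$-convexity.

Now fix $z\in\R^n$, and choose $\mu$ with $z\in\frac12U_{x_\mu}$. Near $z$ we
have $F_\mu=F^{x_\mu}$, so $F_\mu$ is $C$-good at $z$. A later step changes
nothing near $z$ unless $z\in U_{x_\nu}$, and this happens for at most $C$ values
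of $\nu$. Thus $F$ is $C$-good at $z$.
\end{proof}

\section{Setup for the Induction}

We prove the Main Lemma by induction on the label. Fix $\A$, and assume the Main
Lemma for every $\A'<\A$. For the least label this assumption is vacuous, so no
separate base case is needed. Let $x_0$, $\delta_0$, $P_0$, $M$ satisfy the
hypotheses of the Main Lemma for $\A$, and write $l=l(\A)$.

If $\A$ is not monotonic, then Lemma \ref{lem-monotonic} and the induction
hypothesis give the conclusion at once. So we assume that $\A$ is monotonic, and
hence that $l\ge2$.

Let $V=V_\A$ and $Y=E\cap B(x_0,\epsilon\delta_0)$, with $\epsilon$ as in the
Transport Lemma. That lemma provides a constant $M_1=C\ge1$, which we now fix,
and for each $y\in Y$ a polynomial $P^y$ such that
\begin{equation}\label{aux}
P^y\in P_0+V,\qquad|P^y-P_0|_{x_0,\delta_0}\le2,
\end{equation}
together with an $(\A,M_1)$-basis $(u_a^y)_{a\in\A}$ for $\vG_{l-1}$ at
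$(y,\delta_0,P^y)$. We will apply the Patching Lemma to these $P^y$.

\section{Rigid Scales}

Fix $y\in Y$, and write $H=\Gamma_{l-2}(y,M_1)$. For $0<\delta\le\delta_0$ and
$a\in\A$, set $u_a^\delta=(\delta/\delta_0)^{m-|a|}u_a^y$. Then
\begin{equation}\label{inH}
P^y\in H,\qquad P^y\pm u_a^\delta/M_1\in H,
\end{equation}
and
\begin{equation}\label{power}
[u_a^\delta]_b^{y,\delta}=(\delta/\delta_0)^{|b|-|a|}\,[u_a^y]_b^{y,\delta_0}
\qquad\text{for }b\in\M.
\end{equation}
In particular, $[u_a^\delta]_b^{y,\delta}=\delta_{ab}$ for $a,b\in\A$.

We call a scale $\delta\in(0,\delta_0]$ \underline{rigid} at $y$ if
\begin{itemize}
\item[(R1)] $|u_a^\delta|_{y,\delta}\le M_1$ for all $a\in\A$, and
\item[(R2)] $|v|_{y,\delta}\le1$ for all $v\in V$ such that $P^y+v\in H$.
\end{itemize}
The absolute value of \eqref{power} is monotone in $\delta$, and is at most $M_1$
when $\delta=\delta_0$. The norm in (R2) is nonincreasing in $\delta$. Both are
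continuous in $\delta$. Consequently,
\begin{equation}\label{interval}
\begin{gathered}
\text{the rigid scales form a relatively closed subset of }(0,\delta_0],\\
\text{and if }\delta\text{ is rigid, then so is every scale in }[\delta,\delta_0].
\end{gathered}
\end{equation}

In the next two proofs, norms and coordinates are taken at $(y,\delta)$, we write
$u_a$ for $u_a^\delta$, and $\sigma$ refers to $\vG_{l-2}$.

\begin{lemma}[Consistency at Rigid Scales]\label{lem-rigid}
If $\delta$ is rigid at $y$, then $|P^y-P^z|_{y,\delta}\le C$ for all $z\in Y$
with $|y-z|\le\delta$.
\end{lemma}

\begin{proof}
The polynomial $P^z\in\Gamma_{l-1}(z,M_1)$ has a partner $P\in H$ at $y$, and
$|P-P^z|\le C$ by \eqref{scale} and \eqref{move}. Let
\[
w=\sum_{a\in\A}[P-P^z]_a\,u_a.
\]
Then $P-P^z-w\in V$, and so $P-P^y-w\in V$ by \eqref{aux}. By (R1) we have
$|w|\le C$, and by \eqref{inH} we have $P^y-w/C'\in H$ for a suitable constant
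$C'$. Hence
\[
P^y+\frac{P-P^y-w}{1+C'}
=\frac1{1+C'}\,P+\frac{C'}{1+C'}\Big(P^y-\frac w{C'}\Big)\in H.
\]
Now (R2) gives $|P-P^y-w|\le1+C'$, and the triangle inequality finishes the
proof.
\end{proof}

\begin{lemma}[Smaller Labels at Other Scales]\label{lem-nonrigid}
If $\delta\in(0,\delta_0]$ is not rigid at $y$, then $\vG_{l-2}$ has an
$(\A',C)$-basis at $(y,\delta,P')$, for some $\A'<\A$ and some $P'$ with
$|P'-P^y|_{y,\delta}\le1$.
\end{lemma}

\begin{proof}
\underline{Case 1:} (R1) fails. Let $a$ be the least element of $\A$ with
$|u_a|>M_1$. Set $v=u_a/|u_a|$, and choose $b\in\M$ with $|[v]_b|=1$. Then
$|[u_a]_b|>M_1$, so \eqref{power} forces $|b|<|a|$. It follows that $b<a$, that
$b\notin\A$, and that $[v]_{a'}=0$ for $a'\in\A_{<b}$. By \eqref{inH} and the
minimality of $a$, the family $(u_{a'})_{a'\in\A_{<b}}$ is an
$(\A_{<b},M_1)$-basis at $(y,\delta,P^y)$, and $v\in\sigma(P^y,M_1)$. The
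Exchange Lemma gives the result, with $P'=P^y$.

\underline{Case 2:} (R1) holds and (R2) fails. Since $H$ is convex and contains
$P^y$, there is a $v\in V$ with $P^y+v\in H$ and $|v|=1$. Choose $b\in\M$ with
$|[v]_b|=1$. Because $v\in V$, we have $b\notin\A$, and $[v]_a=0$ for $a\in\A$.
Let $P'=P^y+v/2$. Then $P'\pm v/2\in H$, and for $a\in\A$,
\[
P'\pm\frac{u_a}{2M_1}
=\frac12\,(P^y+v)+\frac12\Big(P^y\pm\frac{u_a}{M_1}\Big)\in H.
\]
In view of (R1), the $u_a$ form an $(\A,2M_1)$-basis at $(y,\delta,P')$, and
$v\in\sigma(P',2M_1)$. Again the Exchange Lemma applies.
\end{proof}

\section{Completing the Induction}\label{sec-complete}

Choose $\eta\in(0,\delta_0]$ smaller than every distance between distinct points
of $E$. No constant will depend on $\eta$. For $y\in Y$, let $t(y)$ be the least
scale in $[\eta,\delta_0]$ that is rigid at $y$, or let $t(y)=\delta_0$ if there
is none. This makes sense by \eqref{interval}. We verify (P1) and (P2), with $C$
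in place of $M$.

For (P1), let $y,z\in Y$ and $\delta\ge\max\{|y-z|,t(y)\}$. If
$\delta\ge\delta_0$, then $|P^y-P^z|_{y,\delta}\le C$ by \eqref{aux},
\eqref{move} and \eqref{scale}. If $\delta<\delta_0$, then $\delta$ is rigid at
$y$ by \eqref{interval}, and Lemma \ref{lem-rigid} gives the same bound.

For (P2), let $y\in Y$ and $0<\delta<t(y)$. If $\delta<\eta$, then
$E\cap B(y,\delta)=\{y\}$, and $P^y$ is itself an $M_1$-solution at
$(y,\delta,P^y)$. Otherwise $\delta$ is not rigid at $y$, and we take $\A'$ and
$P'$ from Lemma \ref{lem-nonrigid}. Since $l(\A')\le l-2$, the Main Lemma for
$\A'$ gives a $C$-solution at $(y,\delta,P')$. By \eqref{move}, it is also a
solution at $(y,\delta,P^y)$, with a larger $C$.

The Patching Lemma now yields an $F\in\Cloc$ with $J_zF\in\Gamma_0(z,C)$ for
$z\in E\cap B(x_0,\epsilon\delta_0)$, and with $|F-P^{x_0}|_{z,\delta_0}\le C$
for $z\in B(x_0,\delta_0)$. By \eqref{aux} and \eqref{move}, we may replace
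$P^{x_0}$ by $P_0$ in the last estimate. Thus $F$ is a $C$-solution at
$(x_0,\delta_0,P_0)$, and the Main Lemma holds for every label. \qed

\section{Passing to a Given Cube}

From now on, constants again depend only on $C_w$, $m$, $n$, $D$. Set
$l_*=l(\emptyset)+1$.

\begin{theorem}\label{thm-refinement}
Let $\vG_0$ be a $(C_w,\dm)$-convex shape field, and let $Q_0$ be a cube with
$\delta_{Q_0}\le\dm$. Let $x_0\in E\cap5Q_0$, $M_0>0$ and
$P_0\in\Gamma_{l_*}(x_0,M_0)$. Then there is an $F\in\Cloc$ such that
\begin{itemize}
\item $J_zF\in\Gamma_0(z,CM_0)$ for all $z\in E\cap5Q_0$;
\item $J_{x_0}F=P_0$; and
\item $\|\partial^\beta F\|\le CM_0$ on $\R^n$ for $|\beta|=m$.
\end{itemize}
In particular, $\|\partial^\beta(F-P_0)\|\le CM_0\delta_{Q_0}^{m-|\beta|}$ on
$5Q_0$ for $|\beta|\le m$. The constant $C$ depends only on $C_w$, $m$, $n$, $D$.
\end{theorem}

\begin{proof}
Replacing each $\Gamma_l(x,M)$ by $M_0^{-1}\Gamma_l(x,M_0M)$, and $P_0$ by
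$M_0^{-1}P_0$, we may assume that $M_0=1$.

Let $Y=E\cap5Q_0$. For $y\in Y$, let $P^y\in\Gamma_{l(\emptyset)}(y,1)$ be a
partner of $P_0$ at $y$; thus $P^{x_0}=P_0$. Choose $\eta\in(0,\dm]$ smaller than
every distance between distinct points of $E$. Put $t(x_0)=\eta$, and
$t(y)=|y-x_0|/L$ for $y\ne x_0$, where $L=5\sqrt n$. Then $t\le\dm$ on $Y$.

If $y,z\in Y$ and $\delta\ge\max\{|y-z|,t(y)\}$, then $y$ and $z$ are within
$(L+1)\delta$ of $x_0$, and so
\[
P^y-P^z\in2\B(x_0,(L+1)\delta)\subset C\B(y,\delta).
\]
This is (P1). For every $\delta\le\dm$, the empty family is an
$(\emptyset,1)$-basis for $\vG_{l(\emptyset)}$ at $(y,\delta,P^y)$. So (P2)
follows from the Main Lemma for $\emptyset$.

The Patching Lemma gives an $\tilde F\in\Cloc$ with
$J_z\tilde F\in\Gamma_0(z,C)$ for $z\in Y$, and with
$|\tilde F-P_0|_{x,\delta}\le C$ for all $x\in\R^n$, where
$\delta=\max\{|x-x_0|,\eta\}$. Take $\chi\in C_c^\infty(B(x_0,\eta))$, equal to
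$1$ near $x_0$, with $|\partial^\beta\chi|\le C\eta^{-|\beta|}$ for
$|\beta|\le m$. Set
\[
F=\tilde F-\chi\cdot(\tilde F-P_0).
\]
Then $J_{x_0}F=P_0\in\Gamma_0(x_0,1)$, the jets at the other points of $E$ are
unchanged, and the product rule bounds the derivatives of $F$ of order $m$ by
$C$. The last assertion follows from Taylor's theorem.
\end{proof}

\begin{remark}
Let $D=1$, and let $q\ge2$ be the number of monotonic labels. Theorem 5 of
\cite{FIL} assumes that $P_0\in\Gamma_{3q-1}(x_0,M_0)$, while
$l_*=2q+1\le3q-1$. So Theorem \ref{thm-refinement} contains that theorem. It also
contains Corollary 4 of \cite{FIL}, where $J_{x_0}F=P_0$ is obtained from a much
larger number of refinements.
\end{remark}

\part{Applications}

\section{Finiteness Principle for Shape Fields}\label{sec-fp1}

Let $S\subset E$ and $M_0>0$. We call a family $(P^z)_{z\in S}$
\underline{$M_0$-admissible} if
\[
P^z\in\Gamma_0(z,M_0)\quad\text{and}\quad P^z-P^{z'}\in M_0\B(z,|z-z'|)
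\qquad\text{for all }z,z'\in S.
\]
In the language of \cite{FIL}, the second condition says that the family is a
Whitney field of seminorm at most $M_0$. Set $k^\#=(N+2)^{l_*+1}$, a number
depending only on $m$, $n$, $D$.

\begin{theorem}\label{thm-shape}
Let $\vG_0$ be a $(C_w,\dm)$-convex shape field, let $Q_0$ be a cube with
$\delta_{Q_0}\le\dm$, and let $x_0\in E\cap5Q_0$ and $M_0>0$. Suppose that every
$S\subset E$ with $\#(S)\le k^\#$ carries an $M_0$-admissible family. Then there
are $P_0\in\Gamma_0(x_0,M_0)$ and $F\in\Cloc$ for which all the conclusions of
Theorem \ref{thm-refinement} hold.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-refinement}, it suffices to show that
$\Gamma_{l_*}(x_0,M_0)$ is nonempty. We follow \cite{F1,FIL}. For $x\in E$ and
$S\subset E$, let $G(x,S)$ be the set of all $P^x$ that occur in
$M_0$-admissible families on $S\cup\{x\}$. This set is convex, and it shrinks as
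$S$ grows. Put
\[
G_l(x)=\bigcap_{\#(S)\le(N+2)^l}G(x,S).
\]
We will twice use the inequality $(N+1)(N+2)^l+1\le(N+2)^{l+1}$.

If $S_1,\dots,S_{N+1}$ each have at most $(N+2)^{l_*}$ points, then
$G(x_0,\bigcup_iS_i)$ is nonempty by hypothesis, and it lies in each
$G(x_0,S_i)$. By Helly's theorem, $G_{l_*}(x_0)\ne\emptyset$.

It remains to prove that $G_l(x)\subset\Gamma_l(x,M_0)$ for all $l$ and $x$. This
is clear for $l=0$. Assume it for $l$, and let $P\in G_{l+1}(x)$ and $y\in E$.
Consider the convex sets
\[
G(y,S)\cap\big(P+M_0\B(x,|x-y|)\big),\qquad\#(S)\le(N+2)^l.
\]
Given $N+1$ such subsets $S_i$, there is an $M_0$-admissible family on
$\bigcup_iS_i\cup\{x,y\}$ with $P^x=P$, because $P\in G_{l+1}(x)$. Its member
$P^y$ lies in the $N+1$ corresponding convex sets. By Helly's theorem, some $P'$
lies in all the sets above. Then $P'\in G_l(y)\subset\Gamma_l(y,M_0)$, and $P'$
is a partner of $P$ at $y$. Hence $P\in\Gamma_{l+1}(x,M_0)$.
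\end{proof}

\section{Finiteness Principle for Selection}

\begin{proof}[Proof of Theorem \ref{thm-selection}]
Take $k^\#$ as in Section \ref{sec-fp1}. Here constants depend only on $m$, $n$,
$D$. Suppose first that $E$ is finite, in either (A) or (B), and define
\[
\Gamma_0(x,M)=\{P\in\cP:\ P(x)\in K(x),\ |P|_{x,1}\le M\}.
\]
This shape field is $(C,1)$-convex. Indeed, let $P_1$, $P_2$, $\theta_1$,
$\theta_2$ and $\delta\le1$ be as in Section \ref{sec-shape}, and let
\[
P=J_x(\theta_1^2P_1+\theta_2^2P_2)=P_2+J_x\big(\theta_1^2(P_1-P_2)\big).
\]
The first expression shows that $P(x)$ is a convex combination of $P_1(x)$ and
$P_2(x)$. The second gives $|P|_{x,1}\le M+|P-P_2|_{x,\delta}\le CM$.

By Taylor's theorem, the families $(J_zF^S)_{z\in S}$ are $C$-admissible. Let $Q$
be a unit cube that meets $E$, and apply Theorem \ref{thm-shape} with $Q_0=Q$ and
$x_0\in E\cap Q$. Since the resulting $P_0$ satisfies $|P_0|_{x_0,1}\le C$, we
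obtain an $F^Q\in\Cloc$ with
\[
\|\partial^\beta F^Q\|\le C\text{ on }Q\text{ for }|\beta|\le m,
\qquad F^Q(x)\in K(x)\text{ for }x\in E\cap Q.
\]
If $Q$ misses $E$, then $F^Q=0$ has these properties. Let $Q$ run over the open
unit cubes centered at the points of $\frac12\mathbb{Z}^n$, and let
$\chi_Q\in C_c^\infty(Q)$ be a nonnegative partition of unity made of translates
of one function. Then $F=\sum_Q\chi_QF^Q$ has norm at most $C$ in
$C^m(\R^n,\R^D)$, hence norm at most some $C^\#$ in $\mathbb{X}$. By convexity,
$F(x)\in K(x)$ for $x\in E$. This proves (A), and it proves (B) for finite $E$.

Finally, let $E$ be arbitrary in (B). By Ascoli's theorem, the closed ball of
radius $C^\#$ in $C^{m-1,1}(\R^n,\R^D)$ is compact for the topology of locally
uniform convergence of the derivatives through order $m-1$. For each $x\in E$,
the condition $F(x)\in K(x)$ defines a closed subset of this ball. By the finite
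case, any finitely many of these subsets have a common point. Hence all of them
do.
\end{proof}

\end{document}
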